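# Disjoint dijoins with disconnected support, and a proof of the bias conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a set of arcs meeting every directed cut of a digraph at least twice. Chudnovsky, Edwards, Kim, Scott and Seymour conjectured, and Abdi, Dalirrooyfard and Neuwohner proved, that $S$ splits into two dijoins if it is connected. We show that $S$ may have two components, which is best possible. This is the case $k=2$ of a theorem on splitting into $k$ dijoins. If $S$ has $c$ components, we show that it splits into two dijoins provided it meets every directed cut at least $12c^2$ times. We also prove both conjectures of Chudnovsky et al. on orienting a tree for a bias.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. Components, bridges and spanning trees of a digraph are those of its underlying graph.

A *dicut* of a digraph $G$ is the set of arcs entering a nonempty proper vertex set that no arc leaves. A set $S\subseteq E(G)$ is a *$k$-dijoin* if it contains at least $k$ arcs of every dicut. A *dijoin* is a $1$-dijoin. We also regard $S$ as a subgraph.

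Woodall's conjecture says that if $E(G)$ is a $k$-dijoin, then it can be partitioned into $k$ dijoins. This fails for general $k$-dijoins: Schrijver [10] found a $2$-dijoin, consisting of three disjoint paths, that cannot be partitioned into two dijoins.

### Previous results

- Chudnovsky, Edwards, Kim, Scott and Seymour [4, 1.6] proved that a connected spanning $2$-dijoin splits into two dijoins if it is a subdivided caterpillar or if $G$ is planar. They conjectured that every connected spanning $k$-dijoin splits into $k$ dijoins [4, 1.5], and suggested that two components might be allowed.
- Abdi, Dalirrooyfard and Neuwohner [2] proved that conjecture for $k=2$. More generally, they showed that a $2$-dijoin splits if at most one of its components contains a bridge. This is the strongest previous extension of [4, 1.6] that I know. They leave the case of two components open, and show that the polytope used in their proof is then no longer integral [2, Section 5].
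- Mészáros [9] proved that $G$ has $k$ disjoint dijoins if $k$ is a prime power and every partition of $V(G)$ into $t\ge2$ parts is crossed by at least $(k-1)(t-1)+1$ arcs.
- Cornuéjols, Liu and Ravi [5] proved an approximate result: if $E(G)$ is a $k$-dijoin, then $G$ has $\lfloor k/6\rfloor$ disjoint dijoins.

### New results

**Theorem A.** *Let $k\ge 2$ and let $S$ be a $k$-dijoin of a digraph. Suppose the vertices incident with $S$ can be partitioned into at most two sets, each inducing in $S$ a graph with $k-1$ edge-disjoint spanning trees. Then $S$ can be partitioned into $k$ dijoins.*

By the Tutte–Nash-Williams tree-packing theorem, the case of one set contains Mészáros's theorem and removes its prime-power hypothesis.

**Theorem B.** *Let $c\ge1$, and let $S$ be a $\tau$-dijoin of a digraph such that at most $c$ components of $S$ contain a bridge. Then $S$ can be partitioned into two dijoins if either*

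1. *$c\le 2$ and $\tau\ge2$, or*
2. *$\tau\ge 12c^2$.*

Part 1 answers the question in [2]. By Schrijver's example, the bound $c\le2$ is best possible. Part 2 shows that for any number of components there is a threshold that does not depend on the size of the digraph.

The third theorem concerns orientations. Throughout, a *family* on $V$ consists of nonempty proper subsets of $V$. It is a *crossing family* if it contains $X\cap Y$ and $X\cup Y$ whenever it contains sets $X,Y$ with $X\cap Y\neq\emptyset$ and $X\cup Y\ne V$.

In a graph on $V$, let $d(X)$ be the number of edges with exactly one end in $X$. Let $d(X,Y)$ be the number of edges between $X\setminus Y$ and $Y\setminus X$. A family $\mathcal B$, with indicator function $h$, is a *weak bias* if
$$h(X\cap Y)+h(X\cup Y)+d(X,Y)\ge 2 \tag{1}$$
for all $X,Y\in\mathcal B$ with $X\cap Y\ne\emptyset$ and $X\cup Y\neq V$. Every crossing family is a weak bias, and so is every *bias* in the sense of [4]. An orientation is *strong for* a family if every member has both an entering and a leaving arc.

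**Theorem C.** *Let $\mathcal B$ be a weak bias in a connected graph, with $d(X)\ge2$ for all $X\in\mathcal B$. Let $P$ be any path of the graph. Then there is an orientation that is strong for $\mathcal B$ and in which $P$ is a directed path.*

This proves Conjecture 3.1 of [4], that every tree is "upright", and also the stronger Conjecture 4.3 that closes that paper. The orientation theorem of [2] is the special case in which $\mathcal B$ is a crossing family and $P$ is a single vertex.

We do not settle Woodall's conjecture or the full Conjecture 1.5 of [4]. Our results for disconnected graphs hold for crossing families, which suffices for dijoins; we do not prove them for biases. The bound $12c^2$ is not claimed to be optimal.

## 2. Tools

Write $x(X)=\sum_{v\in X}x_v$, and let $\chi_X$ be the characteristic vector of $X$. For a matroid $M$, let $P(M)$ be its base polytope.

Let $D=(V,A)$ be a digraph. Let $\delta^+(X)$ and $\delta^-(X)$ be the sets of arcs leaving and entering $X$, with sizes $d^+(X)$ and $d^-(X)$. For $y\in\mathbb R^A$, define $\partial y\in\mathbb R^V$ by $\partial y(v)=y(\delta^-(v))-y(\delta^+(v))$, and put
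$$o_y(X)=\sum_{a\in\delta^+(X)}(1-y_a)+\sum_{a\in\delta^-(X)}y_a=d^+(X)+\partial y(X). \tag{2}$$
If $y=\chi_J$, then $o_y(X)$ is the number of arcs leaving $X$ after the arcs of $J$ are reversed.

If $F$ is a forest on $V$ in $D$, then any integer vector summing to zero on each component of $F$ equals $\partial y$ for an integer vector $y$ supported on $F$. This follows by removing leaves one at a time.

Let $\bar y_a=\min\{1,\max\{0,y_a\}\}$. The next lemma, and the idea of working with $\partial y$ while ignoring bounds on $y$, come from [2], which builds on [1].

**Lemma 1.** *If $y$ is integral and $o_y(X)\ge1$, then $o_{\bar y}(X)\geq1$.*

*Proof.* Some summand in (2) is at least $1$. On replacing $y$ by $\bar y$, that summand becomes $1$ and all the others are nonnegative. ∎

For a family $\mathcal C$ and an integer $s$, put
$$B(\mathcal C,s)=\{x\in\mathbb R^V: x(V)=0,\ \ d^+(X)+x(X)\ge s\ \text{ for all }X\in\mathcal C\}.$$
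A family is *cross-free* if any two members are nested, are disjoint, or have union $V$. A cross-free family is a crossing family.

We use the following known results.

**(T1)** If $\mathcal C$ is a crossing family, $m\in\mathbb Z^V$, and $B(\mathcal C,s)$ meets the cube $m+[0,1]^V$, then the intersection is $m+P(M)$ for a matroid $M$ on $V$.

This combines three standard facts [7, 8]. Since $s-d^+$ is integer-valued and crossing supermodular, a nonempty $B(\mathcal C,s)$ is an integral base polyhedron. So is its nonempty intersection with an integer box. An integral base polyhedron inside the unit cube is a matroid base polytope.

**(T2)** (Edmonds; see [11].) If $|Y|\le k\operatorname{rank}(Y)$ for every subset $Y$ of a matroid's ground set, then the ground set can be partitioned into $k$ independent sets. The intersection of two matroid base polytopes has integral vertices.

**(T3)** (See [8].) Every nonempty face of a matroid base polytope is $P(N)$ for a matroid $N$. It is the product of the base polytopes of the connected components $K$ of $N$. Its affine hull is given by the equations $x(K)=\operatorname{rank}_N(K)$.

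**(T4)** (Edmonds and Giles [6].) For a cross-free family $\mathcal L$ on $V$, there are a directed tree $\Gamma$, a map $\varphi:V\to V(\Gamma)$, and a bijection $f\mapsto X_f$ from the arcs of $\Gamma$ to $\mathcal L$, such that $X_f$ is the preimage of the component of $\Gamma-f$ containing the head of $f$.

**(T5)** (Akrami, Liu, Raj and Végh [3, Theorem 1.1].) Suppose the ground set of a matroid can be partitioned into $k$ bases, and let $R$ be any subset of it. Then there is a partition into $k$ bases, each containing $\lfloor |R|/k\rfloor$ or $\lceil |R|/k\rceil$ elements of $R$.

**(T6)** (Stromquist and Woodall [12].) Given $c$ nonatomic probability measures on an interval and $\theta\in[0,1]$, some union of at most $c$ subintervals has measure $\theta$ in all of them.

The next lemma lets us discard components. A set *splits* a subgraph if it contains some but not all of its vertices.

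**Lemma 2.** *Let $\mathcal C$ be a crossing family on $V$ with $d(X)>0$ for all $X\in \mathcal C$, and let $U$ be the vertex set of a union of components of $D$. The sets $X\cap U$, where $X\in\mathcal C$ splits no component outside $U$, form a crossing family on $U$. Each such $X\cap U$ has the same entering and leaving arcs as $X$.*

*Proof.* The last assertion is clear, and it gives $\emptyset\ne X\cap U\ne U$. If $X\cap U$ and $Y\cap U$ intersect and do not cover $U$, then $X$ and $Y$ intersect and do not cover $V$. So $X\cap Y$ and $X\cup Y$ lie in $\mathcal C$, and they split no component outside $U$. ∎

## 3. Two parts and $k$ dijoins

The following theorem gives the conclusion of the strengthening-set conjecture of [2, Section 6] under our spanning-tree hypothesis.

**Theorem 3.** *Let $k\ge2$, let $D=(V,A)$ be a digraph, and let $\mathcal C$ be a crossing family with*
$$d^-(X)+(k-1)d^+(X)\ge k\qquad(X\in\mathcal C).$$
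*Suppose $V$ is the disjoint union of $V_1$ and $V_2$, where each nonempty $D[V_j]$ has $k-1$ edge-disjoint spanning trees. Then $A$ has a partition $J_1,\dots,J_k$ such that, for each $i$, reversing $J_i$ gives every member of $\mathcal C$ a leaving arc.*

*Proof.* Let $b=\partial\mathbf 1$ and $B=B(\mathcal C,1)$. By (2), the hypothesis on $\mathcal C$ says that $b/k\in B$.

**Step 1: decompose $b$.** Put $m=\lfloor b/k\rfloor$ and $r=b-km$. By (T1), $B\cap(m+[0,1]^V)=m+P(M)$ for a matroid $M$, and $r/k\in P(M)$.

Form $M'$ by replacing each $v\in V$ with $r_v$ parallel copies, deleting $v$ if $r_v=0$. Every subset $Y$ of $M'$ satisfies $|Y|\le k\operatorname{rank}(Y)$, and $M'$ has exactly $k\operatorname{rank}(M)$ elements. By (T2), it can be partitioned into $k$ bases, each of size $\operatorname{rank}(M)$.

Apply (T5), with $R$ the set of copies of vertices in $V_1$. The resulting bases project to bases $I_1,\dots,I_k$ of $M$ with $\sum_i\chi_{I_i}=r$. Thus the integer vectors $x_i=m+\chi_{I_i}$ lie in $B$ and sum to $b$. The integers $x_i(V_1)$ differ pairwise by at most one. In particular, they are all nonnegative or all nonpositive.

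**Step 2: distribute the arcs between $V_1$ and $V_2$.** We partition these arcs into sets $K_1,\dots,K_k$ with
$$\partial\chi_{K_i}(V_1)=x_i(V_1).$$
Note that $\sum_i x_i(V_1)=d^-(V_1)-d^+(V_1)$. If all $x_i(V_1)$ are nonnegative, put $x_i(V_1)$ arcs of $\delta^-(V_1)$ into $K_i$. Equally many entering and leaving arcs remain; add all of them to $K_k$. The nonpositive case is symmetric.

**Step 3: complete along the trees.** Choose edge-disjoint forests $F_1,\dots,F_{k-1}$, each consisting of a spanning tree of every nonempty $D[V_j]$. For $i<k$, the vector $x_i-\partial\chi_{K_i}$ sums to zero on $V_1$ and on $V_2$. It therefore equals $\partial f_i$ for an integer vector $f_i$ supported on $F_i$. Put
$$y_i=\chi_{K_i}+f_i\quad(i<k),\qquad y_k=\mathbf 1-\sum_{i<k}y_i .$$
Then $\partial y_i=x_i$ for every $i$, including $i=k$. Hence $o_{y_i}(X)\ge1$ for all $X\in\mathcal C$.

The vectors $y_1,\dots,y_{k-1}$ have disjoint supports. So for each arc $a$, at most two of the integers $y_1(a),\dots,y_k(a)$ are nonzero. Their sum is $1$, so exactly one is positive. The sets $J_i=\{a:y_i(a)\ge1\}$ therefore partition $A$. Since $\chi_{J_i}=\bar y_i$, Lemma 1 completes the proof. ∎

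When $k=2$, reversing $J_1$ and reversing $J_2$ produce opposite orientations. This gives the following.

**Corollary 4.** *A graph with at most two components has a strong orientation for every crossing family whose members satisfy $d(X)\geq2$.*

**Proof of Theorem A.** Let $S$ be a $k$-dijoin of $G$ and put $D=(V(G),S)$. Let $\mathcal C_G$ be the family of nonempty proper vertex sets that no arc of $G$ leaves. It is a crossing family, and in $D$ its members satisfy $d^+(X)=0$ and $d^-(X)\ge k$.

Discard the isolated vertices of $D$ by Lemma 2, and apply Theorem 3. Each $J_i$ must meet $\delta^-(X)$ for every $X\in\mathcal C_G$, so each is a dijoin. ∎

## 4. Any number of components

**Theorem 5.** *A graph with $c$ components has a strong orientation for every crossing family whose members satisfy $d(X)\ge12c^2$.*

*Proof.* Fix an orientation $D$, and let $V_1,\dots,V_c$ be the vertex sets of the components. Let $\mathcal C_1$ be the given family and $\mathcal C_2$ the family of complements of its members. Both are crossing families.

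It suffices to find an integer vector
$$x\in B(\mathcal C_1,1)\cap B(\mathcal C_2,1)\quad\text{with }x(V_j)=0\text{ for all }j. \tag{3}$$
Indeed, such an $x$ equals $\partial y$ for an integral $y$, and by Lemma 1 the vector $\bar y$ defines the required orientation.

The vector $x^\circ=\frac12\partial\mathbf 1$ lies in both $B(\mathcal C_i,6c^2)$ and sums to zero on each $V_j$. Put $m=\lfloor x^\circ\rfloor$. By (T1), there are matroids $M_1,M_2$ with
$$B(\mathcal C_i,6c^2)\cap(m+[0,1]^V)=m+P(M_i).$$
Let $u$ be a vertex of the nonempty polytope
$$\Pi=\{z\in P(M_1)\cap P(M_2): z(V_j)=-m(V_j)\text{ for all }j\}.$$
We will find a $0/1$ vector that has the same sums on the sets $V_j$ and is close to both $P(M_1)$ and $P(M_2)$.

**Step 1: the fractional coordinates form few threads.** Let $E$ be the set of fractional coordinates of $u$. By (T3), the smallest face of $P(M_i)$ containing $u$ is $P(N_i)$ for a matroid $N_i$. The singleton components of $N_i$ are exactly the elements outside $E$. Call its other components *$i$-blocks*; they partition $E$.

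The base polytope of a two-element block is the segment from $(1,0)$ to $(0,1)$. The product structure in (T3) therefore gives:

$(*)$ Changing $u$ on any collection of two-element $i$-blocks, while keeping the two entries of each nonnegative with sum $1$, gives a point of $P(M_i)$.

Form a bipartite multigraph $H$ whose vertices are the $1$-blocks and the $2$-blocks. Each $e\in E$ is an edge joining the two blocks that contain it. Every vertex of $H$ has degree at least two.

The vectors $z$ supported on $E$ that sum to zero on every block form a space whose dimension is the cycle rank of $H$. If such a $z$ also sums to zero on $V_1,\dots,V_{c-1}$, then it does so on $V_c$, and $u\pm\varepsilon z\in\Pi$ for small $\varepsilon>0$. Since $u$ is a vertex, $z=0$. Hence $H$ has cycle rank at most $c-1$.

It follows that $E$ can be partitioned into at most $3(c-1)$ *threads*, meaning trails whose internal vertices have degree two in $H$. A component of cycle rank one is a single thread. In a component of cycle rank $\rho\ge2$, suppressing the vertices of degree two leaves minimum degree at least three, and so at most $3(\rho-1)$ edges.

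**Step 2: make each thread almost integral.** Consider one thread. List its internal $1$-blocks as $\{e_1,f_1\},\dots,\{e_\ell,f_\ell\}$, with the edges occurring in the order $e_1,f_1,e_2,\dots,f_\ell$. At most two edges of the thread are unlisted. If $\ell=0$, we change nothing.

Otherwise, $\{f_i,e_{i+1}\}$ is a $2$-block for each $i<\ell$. So there is a $\theta$ with $u(e_i)=\theta$ and $u(f_i)=1-\theta$ for all $i$. For $1\le j\le c$, let $\mu_j$ be the measure on $[0,\ell]$ whose density on $(i-1,i)$ is
$$2+\chi_{V_j}(e_i)-\chi_{V_j}(f_i).$$
By (T6), some union $Z$ of at most $c$ disjoint intervals satisfies $\mu_j(Z)=\theta\mu_j([0,\ell])$ for all $j$. The densities sum to $2c$, so $Z$ has length $\theta\ell$. Let $t_i$ be the length of $Z\cap[i-1,i]$. Then
$$\sum_i(t_i-\theta)\bigl(\chi_{V_j}(e_i)-\chi_{V_j}(f_i)\bigr)=0\qquad\text{for all }j. \tag{4}$$
Each interval of $Z$ contributes at most two fractional values $t_i$, and at most $2$ to the variation of the sequence. So at most $2c$ of the $t_i$ are fractional, and $\sum_{i<\ell}|t_{i+1}-t_i|\le2c$.

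Obtain $u'$ from $u$ by setting $u'(e_i)=t_i$ and $u'(f_i)=1-t_i$ on every thread. By $(*)$, $u'\in P(M_1)$. By (4), $u'(V_j)=u(V_j)$ for all $j$. Also, $u'$ has at most $4c+2$ fractional entries per thread.

Obtain $u''$ from $u$ by instead setting $u''(e_{i+1})=t_{i+1}$ and $u''(f_i)=1-t_{i+1}$ for $i<\ell$, on every thread. By $(*)$, $u''\in P(M_2)$. Each thread contributes at most $2c+2$ to $\|u'-u''\|_1$.

**Step 3: round.** The sums $u'(V_j)$ are integers, so $u'$ is a convex combination of $0/1$ vectors $w$ with the same sums. In this combination, the average of $\|w-u'\|_1$ is $\sum_v2u'_v(1-u'_v)$. This is at most $2c+1$ per thread. Some such $w$ is therefore within $\ell_1$-distance
$$3(c-1)(4c+3)\le 2(6c^2-1)$$
of both $u'$ and $u''$.

These three vectors have the same total sum. Hence for every $X\subseteq V$, the value $w(X)$ differs from each of $u'(X)$ and $u''(X)$ by at most $6c^2-1$. Since $m+u'\in B(\mathcal C_1,6c^2)$ and $m+u''\in B(\mathcal C_2,6c^2)$, the vector $x=m+w$ satisfies (3). ∎

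**Proof of Theorem B.** Take $D=(V(G),S)$ and $\mathcal C_G$ as in the proof of Theorem A. By Robbins's theorem, each bridgeless component of $D$ has a strongly connected orientation. These orientations give an entering and a leaving arc to every set that splits such a component.

Orient the remaining components using Lemma 2 together with Corollary 4 (for part 1) or Theorem 5 (for part 2). The result is strong for $\mathcal C_G$. Every dicut therefore contains an arc of $S$ whose direction was kept and an arc of $S$ whose direction was reversed. The kept arcs and the reversed arcs are the two dijoins. ∎

## 5. The bias conjectures

A bias need not be a crossing family, so (T1) does not apply to it. We instead take a lexicographically extreme fractional orientation, and show that it is determined by two cross-free subfamilies.

Throughout this section, $\mathcal B_1=\mathcal B$ is a weak bias and $\mathcal B_2=\{V\setminus X:X\in\mathcal B\}$. Then $\mathcal B_2$ is also a weak bias.

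### Two lemmas

**Lemma 6.** *Fix an orientation that is strong for $\mathcal B$, and write $\operatorname{in}(X)$ and $\operatorname{out}(X)$ for the numbers of arcs entering and leaving $X$. Let $R_1,\dots,R_p\in\mathcal B_1$ be pairwise disjoint, and let $C_1,\dots,C_q\in\mathcal B_2$ be pairwise disjoint. Suppose exactly one arc enters each of these $p+q$ sets. Then their union $N$ satisfies $\operatorname{out}(N)\ge\operatorname{in}(N)$.*

*Proof.* Call the sets $R_i$ *rows* and the sets $C_j$ *columns*. We will shrink them, with $N$ always denoting their current union. A row is *alive* if it lies in $\mathcal B_1$, and a column is *alive* if it lies in $\mathcal B_2$. Let $\alpha$ be the number of alive rows and columns, and put
$$\Phi=\sum_i\operatorname{in}(R_i)+\sum_j\operatorname{in}(C_j)+\operatorname{out}(N)-\operatorname{in}(N).$$
Initially $\Phi-\alpha=\operatorname{out}(N)-\operatorname{in}(N)$. We show that $\Phi-\alpha$ never increases and is nonnegative at the end.

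A row $R$ and a column $C$ *overlap* if $K=R\cap C$, $R'=R\setminus C$ and $C'=C\setminus R$ are all nonempty. A *move* replaces an overlapping pair $R,C$ by $R',C'$. This removes exactly $K$ from $N$. Put $Z=V\setminus(R\cup C)$, and let the *cost* $\gamma$ of the move be the number of edges between $K$ and $Z$.

Write $[X,Y]$ for the number of arcs from $X$ to $Y$. Then
$$\begin{aligned}
\operatorname{in}(R)-\operatorname{in}(R')&=[C',K]+[Z,K]-[K,R'],\\
\operatorname{in}(C)-\operatorname{in}(C')&=[R',K]+[Z,K]-[K,C'],\\
\operatorname{out}(K)-\operatorname{in}(K)&=[K,R']+[K,C']+[K,Z]-[R',K]-[C',K]-[Z,K].
\end{aligned}$$
The function $\operatorname{out}-\operatorname{in}$ is additive over disjoint sets. Adding the three lines therefore shows that the move lowers $\Phi$ by exactly $\gamma$.

If $R$ and $C$ are both alive, apply (1) to $R$ and $V\setminus C$. Their intersection is $R'$, their union is $V\setminus C'$, and $d(R,V\setminus C)=\gamma$. So $\alpha$ falls by at most $\gamma$. If $R$ and $C$ are not both alive, then $\alpha$ falls by at most one. Thus a move does not increase $\Phi-\alpha$ if both sets are alive, or if $\gamma\ge1$.

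First make moves of cost zero for as long as possible. All sets stay alive during this phase. Then make arbitrary moves until no pair overlaps.

Every move in the second phase has positive cost. Indeed, a move only shrinks sets, and does not change the intersection of any other row–column pair. So a pair that overlaps during the second phase already overlapped, with the same intersection, at the end of the first phase. Its cost was then positive and cannot have decreased. Hence $\Phi-\alpha$ never increases.

At the end, any two of the sets are disjoint or nested. Choose the maximal ones, taking just one copy when a row equals a column. The chosen sets partition $N$, so
$$\Phi=\sum_{X\text{ chosen}}\operatorname{out}(X)+\sum_{X\text{ not chosen}}\operatorname{in}(X).$$
Every alive set has an entering and a leaving arc, so $\Phi\ge\alpha$. ∎

**Lemma 7.** *Let $\mathcal L$ be cross-free, and let $\pi=\sum_{X\in\mathcal L}\lambda_X\chi_X$ with all $\lambda_X\ge0$. For every real $\theta$, the set $\{v:\pi(v)\ge\theta\}$ is a disjoint union of sets of the form $V\setminus(Y_1\cup\dots\cup Y_r)$. Here $r\ge0$, and $Y_1,\dots,Y_r$ are pairwise disjoint complements of members of $\mathcal L$.*

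*Proof.* Take $\Gamma$ and $\varphi$ from (T4). For a node $z$ of $\Gamma$, let $\hat\pi(z)$ be the sum of $\lambda_{X_f}$ over the arcs $f$ that have $z$ on their head side. Then $\pi=\hat\pi\circ\varphi$, and $\hat\pi$ does not decrease along any arc.

Let $Z$ be a component of the subforest induced on $\{z:\hat\pi(z)\ge\theta\}$. Every arc with exactly one end in $Z$ has its head in $Z$. The tail sides of these arcs are the components of $\Gamma-Z$. Hence $\varphi^{-1}(Z)$ has the stated form, and these preimages partition $\{v:\pi(v)\ge\theta\}$. ∎

### Proof of Theorem C

Let $t$ be an end of $P$. We will direct $P$ towards $t$.

**Step 0: reduce to a tree.** Let $H$ be a component of the graph obtained by deleting all bridges. Then $P\cap H$ is a path or is empty. Run a depth-first search of $H$ that begins by following $P\cap H$ towards $t$. Direct the search-tree edges away from the start, and direct all other edges towards ancestors. As in the standard proof of Robbins's theorem, this orientation of $H$ is strongly connected. It takes care of every set that splits $H$.

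Now contract all these subgraphs $H$. The result is a tree, in which $P$ becomes a path. The members of $\mathcal B$ that split no $H$ form a weak bias in this tree, with unchanged cuts. So we may assume that the graph is a tree.

Root the tree at $t$, and let $D=(V,A)$ be the orientation towards $t$. For $v\neq t$, let $T_v$ consist of $v$ and its descendants. For $y\in\mathbb R^A$, write $y_v$ for the entry on the arc leaving $v$. The map $y\mapsto x=\partial y$ is a bijection onto $\{x:x(V)=0\}$, with inverse
$$y_v=-x(T_v). \tag{5}$$

Order the non-root vertices $v_1,\dots,v_n$ so that:

- every vertex comes after its descendants;
- $T_p$ is an initial segment for every $p\in V(P)\setminus\{t\}$.

The postorder of a depth-first search that explores $P$ first has these properties.

The polytope
$$Q=\{y\in[0,1]^A:o_y(X)\ge1\text{ for all }X\in\mathcal B_1\cup\mathcal B_2\}$$
contains $\frac12\mathbf 1$. Let $y^*$ be its lexicographically least point in this order. It suffices to show that $y^*$ is integral and vanishes on the arcs of $P$.

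**Step 1: two cross-free families suffice.** We find cross-free families $\mathcal L_i\subseteq\mathcal B_i$ such that every member satisfies $o_{y^*}(X)=1$, and $y^*$ is still the lexicographically least point of
$$Q'=\{y\in[0,1]^A:o_y(X)\ge1\text{ for all }X\in\mathcal L_1\cup\mathcal L_2\}.$$

Only finitely many polytopes arise from $Q$ by dropping some of the constraints $o_y(X)\ge1$. In each, the lexicographically least point is a vertex. Put $\omega_{v_j}=\varepsilon^j$, with $\varepsilon>0$ so small that in each of these polytopes that vertex is the unique minimizer of $\omega\cdot y$.

By linear programming duality, there are functions $\lambda_i:\mathcal B_i\to\mathbb R_{\ge0}$ with
$$\omega\cdot y-\omega\cdot y^*\ \ge\ \sum_{i=1}^2\sum_{X\in\mathcal B_i}\lambda_i(X)\,(o_y(X)-1)\qquad\text{for all }y\in[0,1]^A. \tag{6}$$
Choose them to minimize $\sum_{i,X}\lambda_i(X)$, and subject to that to minimize $\sum_{i,X}\lambda_i(X)\,|X|\,|V\setminus X|$. These minima exist by compactness. Let $\mathcal L_i$ be the support of $\lambda_i$.

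Suppose $X,Y\in\mathcal L_i$ are not nested, are not disjoint, and do not cover $V$. Counting edge by edge gives
$$o_y(X)+o_y(Y)=o_y(X\cap Y)+o_y(X\cup Y)+d(X,Y).$$
Let $\mathcal Z=\{X\cap Y,X\cup Y\}\cap\mathcal B_i$. For $y\in[0,1]^A$ all values of $o_y$ are nonnegative, so (1) gives
$$(o_y(X)-1)+(o_y(Y)-1)\ \ge\ \sum_{Z\in\mathcal Z}(o_y(Z)-1).$$
Thus (6) is preserved if we lower $\lambda_i(X)$ and $\lambda_i(Y)$ by a small $\eta>0$ and raise $\lambda_i(Z)$ by $\eta$ for each $Z\in\mathcal Z$. If $|\mathcal Z|<2$, this lowers the first sum. Otherwise it keeps the first sum and lowers the second by $2\eta|X\setminus Y||Y\setminus X|$. Both are impossible, so $\mathcal L_i$ is cross-free.

Putting $y=y^*$ in (6) shows that $o_{y^*}(X)=1$ for all $X\in\mathcal L_1\cup\mathcal L_2$. Also by (6), $y^*$ minimizes $\omega\cdot y$ over $Q'$. It is therefore the lexicographically least point of $Q'$.

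Put $x^*=\partial y^*$ and $B'=B(\mathcal L_1,1)\cap B(\mathcal L_2,1)$, so that $x^*\in B'$. Lemma 1 gives:

$(\dagger)$ If $x\in B'$ is integral and $y$ is defined by (5), then $\bar y\in Q'$.

**Step 2: $y^*$ is integral.** Suppose not, and let $v$ be the first vertex with $y_v^*$ fractional. Children precede their parents, so $x^*_w$ is an integer for each $w$ before $v$, while $x_v^*$ is not an integer.

By (T1) and (T2), $x^*$ is a convex combination of integer points of $B'\cap(\lfloor x^*\rfloor+[0,1]^V)$. All these points agree with $x^*$ in its integer coordinates, and one of them, say $x$, has $x_v>x^*_v$.

The corresponding vector $y$ in (5) agrees with $y^*$ before $v$. Moreover $y_v$ is an integer less than $y_v^*$, so $\bar y_v=0<y_v^*$. By $(\dagger)$, $\bar y$ is a point of $Q'$ lexicographically smaller than $y^*$. This is a contradiction.

Let $O$ be obtained from $D$ by reversing the arcs on which $y^*$ equals $1$. Since $y^*\in Q$, the orientation $O$ is strong for $\mathcal B$. Exactly one arc of $O$ leaves each member of $\mathcal L_1\cup\mathcal L_2$.

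**Step 3: $P$ is directed.** Suppose $y^*_p=1$ for some $p\in V(P)\setminus\{t\}$. Put $W=T_p$ and $U=V\setminus W$. The only edge between these sets is directed from $U$ to $W$ in $O$. Thus, in $O$,
$$\operatorname{in}(U)-\operatorname{out}(U)=-1. \tag{7}$$

Consider the rational cone of vectors $\Delta\in\mathbb R^V$ satisfying
$$\Delta(V)=0,\qquad \Delta(X)\ge0\quad(X\in\mathcal L_1\cup\mathcal L_2),\qquad \Delta_w\ge0\quad(w\in W).$$
We claim that $\Delta(W)\le0$ on this cone. Otherwise the cone contains an integral $\Delta$ with $\Delta(W)\ge1$. Then $x=x^*+\Delta$ is an integer point of $B'$. By (5), the corresponding $y$ satisfies $y_w\le y_w^*$ for all $w\in W$, and $y_p\le0$. Since $W$ is an initial segment, $\bar y$ is lexicographically smaller than $y^*$. By $(\dagger)$ this is impossible, and the claim follows.

By Farkas's lemma,
$$-\chi_W=\pi_1+\pi_2+\nu-\kappa\chi_V .$$
Here $\kappa$ is real, $\nu\ge0$ is supported on $W$, and $\pi_i$ is a nonnegative combination of characteristic vectors of members of $\mathcal L_i$. So $\pi_1+\pi_2=\kappa$ on $U$, and $\pi_1+\pi_2<\kappa$ on $W$. Consequently, for every real $\theta$,
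$$\{v\in U:\pi_1(v)=\theta\}=\{v\in V:\pi_1(v)\ge\theta\}\cap\{v\in V:\pi_2(v)\ge\kappa-\theta\}.$$
As $\theta$ varies, the nonempty sets on the left partition $U$.

Apply Lemma 7 to both sets on the right. We obtain a partition of $U$ into sets $V\setminus N$, where each $N$ is the union of two collections:

- pairwise disjoint complements of members of $\mathcal L_2$, which lie in $\mathcal B_1$;
- pairwise disjoint complements of members of $\mathcal L_1$, which lie in $\mathcal B_2$.

Exactly one arc of $O$ enters each of these complements. Lemma 6 therefore gives
$$\operatorname{in}(V\setminus N)-\operatorname{out}(V\setminus N)=\operatorname{out}(N)-\operatorname{in}(N)\ge0 .$$
Summing over the partition gives $\operatorname{in}(U)-\operatorname{out}(U)\ge0$, contrary to (7).

Hence $y^*$ vanishes on $P$, and $O$ is the required orientation. ∎
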